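\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Axisymmetric flow near the non-degenerate points]{The free boundary of steady axisymmetric inviscid flow with vorticity: a maximum principle proof of regularity near the non-degenerate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du and Yang proved that the free surface of an energy-minimizing axisymmetric gravity flow with vorticity is a $C^{1,\gamma}$ curve near every non-degenerate point. We give a short self-contained proof of their theorem, with $C^{1,1}$ in place of $C^{1,\gamma}$. A blow-up argument shows that the speed attains its Bernoulli value continuously, before anything is known about the shape of the free boundary. In two variables the logarithm of the speed solves a linear elliptic equation, and one barrier, built from the solution itself, then bounds the Hessian. The regularity of the free boundary, the viscosity property and the limit of the Weiss energy all follow from this bound. No monotonicity formula, partial Harnack inequality, improvement of flatness or epiperimetric inequality is used.
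\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The stream function $\psi$ of a steady, axially symmetric, incompressible and inviscid flow under gravity satisfies the semilinear Bernoulli-type problem
\begin{equation}\label{eq:main}
\begin{cases}
\dv\left(\dfrac1x\nabla\psi\right)=-xf(\psi)&\text{in }\{\psi>0\},\\[2mm]
\dfrac1{x^2}|\nabla\psi|^2=-y&\text{on }\partial\{\psi>0\}.
\end{cases}
\end{equation}
Here $x$ is the distance to the axis, $y$ is the height and $f$ is the vorticity function; a derivation can be found in \cite{DHP}. A free boundary point $(x,y)$ is \emph{non-degenerate} if $x>0$ and $y<0$, so that the prescribed value of $|\nabla\psi|$ is positive. \textsc{Du} and \textsc{Yang} \cite[Theorem 1.1]{DY} showed that the free boundary of a local minimizer is $C^{1,\gamma}$ near such points. Our aim is to prove their theorem by a more elementary route.

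We review earlier work in Subsections \ref{ss:bernoulli} and \ref{ss:waves}, fix the setting in Subsection \ref{ss:setting}, and state the theorem in Subsection \ref{ss:results}.

\subsection{Regularity of the one-phase Bernoulli-type problem}\label{ss:bernoulli}
The model problem is the minimization of $\int|\nabla u|^2+Q^2I_{\{u>0\}}$. \textsc{Alt} and \textsc{Caffarelli} \cite{AC} proved that flat free boundaries of minimizers are $C^{1,\gamma}$, and that in the plane every free boundary point is flat. The monotonicity formula of \textsc{Weiss} \cite{W} reduced the question of flatness to the classification of cones. \textsc{De Silva} \cite{DS} found a flexible proof that flatness implies regularity, based on a partial Harnack inequality and linearization. These two tools form the now standard approach; see the book of \textsc{Velichkov} \cite{V} and the survey of \textsc{Fern\'andez-Real} \cite{FR}. It is also the approach of \cite{DY}.

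Lower order terms can instead be absorbed into the theory of almost minimizers \cite{DET,DSS}. In the plane there is a further route, through the epiperimetric inequality of \textsc{Spolaor} and \textsc{Velichkov} \cite{SV}, which \textsc{Spolaor}, \textsc{Trey} and \textsc{Velichkov} \cite{STV} carried out for variable coefficients.

Each of these proofs rests on a decay estimate, for the flatness or for the energy, that is propagated through all small scales. Bounds on second derivatives come afterwards, by the hodograph method of \textsc{Kinderlehrer} and \textsc{Nirenberg} \cite{KN}. We reverse this order. The Hessian is bounded first, in a positivity set of unknown shape, by a single application of the maximum principle. The decay estimate is then not needed, and neither are the density estimates and the separate non-degeneracy lemma that usually prepare it.

\subsection{Axially symmetric water wave problem}\label{ss:waves}
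At points with $x=0$ or $y=0$ the free surface of \eqref{eq:main} may be singular. The possible profiles were studied by \textsc{V\u{a}rv\u{a}ruc\u{a}} and \textsc{Weiss} \cite{VW} for irrotational flows, and by \textsc{Du}, \textsc{Huang} and \textsc{Pu} \cite{DHP} for general vorticity. The theorem of \cite{DY} complements these works at the remaining points. Although the flow is three-dimensional, \eqref{eq:main} has only two independent variables, and our argument takes full advantage of this.

\subsection{Assumptions, notations and definitions}\label{ss:setting}

\subsubsection{Basic assumptions}
As in \cite{DY}, $f\in C^{1,\beta}(\R)$ and, for some constant $F_0\geqslant0$,
\begin{equation}\label{eq:f}
0\leqslant f(z)\leqslant F_0\quad\text{for }z\leqslant0,\qquad -F_0\leqslant f'(z)\leqslant0\quad\text{for }z\in\R.
\end{equation}
We put $F(z)=\int_0^zf$. We fix $X_0=(x_0,y_0)$ with $x_0>0>y_0$ and set
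\[
R_0=\tfrac14\min\{x_0,-y_0\},\qquad B=B_{R_0}(X_0).
\]
On $B$ both $x$ and $-y$ lie between positive constants, so the weighted Sobolev space used in \cite{DY} coincides with $W^{1,2}(B)$.

\subsubsection{Notations}
Points are written $X=(x,y)$, and $B_r=B_r(0)$. For a set $E$, $I_E$ is its characteristic function and $|E|$ its area. The norm $|D^2u|$ is the operator norm. Unless we say otherwise, $C$ and $c$ are positive constants depending only on $X_0$ and $F_0$. The energy is
\[
J(\psi)=\int_B\left(\frac1x|\nabla\psi|^2-2xF(\psi)-xyI_{\{\psi>0\}}\right)dX,
\]
and the \emph{Weiss boundary-adjusted energy} at $X_1\in B$ is
\[
\mathcal D_{X_1,\psi}(r)=\frac1{r^2}\int_{B_r(X_1)}\left(\frac1x|\nabla\psi|^2-xyI_{\{\psi>0\}}-x\psi f(\psi)\right)dX-\frac1{r^3}\int_{\partial B_r(X_1)}\frac{\psi^2}x\,d\mathcal H^1 .
\]

\subsubsection{Definitions}
\begin{definition}[Local minimizers]
A function $\psi\in W^{1,2}(B)$ with non-negative trace is a \emph{local minimizer} if $J(\psi)\leqslant J(\phi)$ whenever $\phi-\psi\in W^{1,2}_0(B)$.
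\end{definition}

The sign of the trace is also assumed in \cite[Appendix A]{DY}. Local minimizers are continuous by Proposition \ref{prop:lip}, and we write $\Gamma=B\cap\partial\{\psi>0\}$ for the free boundary.

\begin{definition}[Viscosity solutions]\label{def:visc}
A continuous function $\psi\geqslant0$ is a \emph{viscosity solution} of \eqref{eq:main} in $B$ if the following holds for every $X_1=(x_1,y_1)\in B$ and every $C^2$ function $\phi$ with $\phi(X_1)=\psi(X_1)$.
\begin{enumerate}
\item If $\psi(X_1)>0$ and $\phi\leqslant\psi$ (resp.\ $\phi\geqslant\psi$) near $X_1$, then $\dv(\frac1x\nabla\phi)+xf(\phi)\leqslant0$ (resp.\ $\geqslant0$) at $X_1$.
\item If $X_1\in\Gamma$ and $\phi\leqslant\psi$ (resp.\ $\phi^+\geqslant\psi$) near $X_1$, then $|\nabla\phi(X_1)|\leqslant x_1\sqrt{-y_1}$ (resp.\ $\geqslant x_1\sqrt{-y_1}$).
\end{enumerate}
\end{definition}

The definition in \cite{DY} has $\phi\geqslant\psi$ in place of $\phi^+\geqslant\psi$ in (2). It allows fewer test functions and is therefore implied by this one.

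\subsection{Plan of the paper and main results}\label{ss:results}
Section \ref{sec:prelim} reduces the principal part of \eqref{eq:main} to the Laplacian, and Section \ref{sec:lip} proves the Lipschitz bound. In Section \ref{sec:blowup} we classify blow-up limits and deduce that $|\nabla\psi|$ tends to $x\sqrt{-y}$ at the free boundary (Corollary \ref{cor:speed}). Section \ref{sec:reg} contains the main step, the Hessian bound of Proposition \ref{prop:hess}, and derives the following theorem from it.

\begin{theorem}\label{thm:main}
Let $\psi$ be a local minimizer of $J$ in $B$ with $X_0\in\Gamma$. Then $\psi$ is locally Lipschitz in $B$ and is a viscosity solution of \eqref{eq:main} in $B$. Moreover, the following holds at every point $X_1=(x_1,y_1)\in\Gamma$, and in particular at $X_0$.
\begin{enumerate}
\item The limit $\mathcal D_{X_1,\psi}(0^+)$ exists and equals $-x_1y_1\dfrac{\pi}{2}$.
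\item There are $\rho,C>0$, depending only on $X_0$, $X_1$ and $F_0$, and orthonormal coordinates $(s,t)$ centered at $X_1$, such that in the square $S=(-\rho,\rho)^2$
\[
\{\psi>0\}\cap S=\{t>\varphi(s)\}\cap S,\qquad \varphi\in C^{1,1},\quad|\varphi'|\leqslant\tfrac13,\quad|\varphi''|\leqslant C .
\]
In particular, $\Gamma\cap B_\rho(X_1)$ is a $C^{1,\gamma}$ graph for every $\gamma\in(0,1)$.
\end{enumerate}
\end{theorem}

For $X_1=X_0$ this contains \cite[Theorem 1.1]{DY}, including the dependence of $\rho$. The Lipschitz bound is an interior one, as it is in \cite[Proposition 3.1]{DY}, because the trace of $\psi$ is arbitrary. The proof uses only textbook linear elliptic theory \cite{GT} and no result on free boundaries.

\begin{remark}[Sources of the argument]
Sections \ref{sec:prelim}--\ref{sec:blowup} rearrange known ideas. Obtaining the Lipschitz bound from an estimate on the measure $\Delta u$ follows \textsc{Brian\c con}, \textsc{Hayouni} and \textsc{Pierre} \cite{BHP}; see also \cite[Chapter 3]{V}. The compactness argument is standard \cite{AC,V}. The statement of Proposition \ref{prop:global} is well known. The extremal blow-up and the test function in its proof come from \cite[Section 6]{AC}, and \textsc{Kamburov} and \textsc{Wang} \cite{KW} classify smooth stable solutions with a similar logarithmic cut-off. Identities such as Lemma \ref{lem:log} are classical; compare \cite{Al,T}. The logarithm of the speed is the traditional unknown in the theory of plane jets, and \textsc{Jerison} and \textsc{Kamburov} \cite[Section 6]{JK} relate the speed to the curvature of a planar free boundary already known to be smooth. Our barrier imitates the usual ones for boundary gradient estimates \cite[Chapter 14]{GT}, with the solution in the role of the distance function.

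What we have not found in the literature is the argument of Section \ref{sec:reg}, which passes from continuity of the speed to regularity of the free boundary with no prior geometric information. The exponent $C^{1,1}$ is not itself new, since it can be recovered from $C^{1,\gamma}$ by the method of \cite{KN}. The argument is restricted to two variables, and it does not reprove the auxiliary flatness theorem of \cite{DY} for general viscosity solutions.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $\psi$ be a local minimizer and set $u=\psi/\sqrt x$. Then
\[
\frac1x|\nabla\psi|^2=|\nabla u|^2+\frac{3u^2}{4x^2}+\partial_x\left(\frac{u^2}{2x}\right),
\]
and the integral of the last term depends only on the trace. Hence $u$ minimizes, for its own trace,
\[
\tilde J(u)=\int_B\left(|\nabla u|^2+2G(X,u)+q^2I_{\{u>0\}}\right)dX,
\]
where
\[
q=\sqrt{-xy},\qquad G(X,z)=\frac{3z^2}{8x^2}-xF(\sqrt x\,z).
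\]
From now on we work with $u$, and call it a local minimizer too. The function $q$ is smooth and positive on $\overline B$. By \eqref{eq:f}, the function $g=\partial_zG=\frac{3z}{4x^2}-x^{3/2}f(\sqrt x\,z)$ satisfies
\begin{equation}\label{eq:g}
g(X,0)\leqslant0,\qquad0\leqslant\partial_zg\leqslant C,\qquad|g|+|\nabla_Xg|\leqslant C(1+|z|).
\end{equation}
Since $G(X,0)=0$, it follows that $G\geqslant0$ for $z\leqslant0$. It also follows that $g\geqslant-C$ for $z\geqslant0$.

\begin{lemma}\label{lem:measure}
We have $u\geqslant0$, and $\mu:=\Delta u-g(X,u)$ is a non-negative measure in $B$ with
\[
\mu(B_r(X))\leqslant Cr\qquad\text{whenever }B_{2r}(X)\Subset B.
\]
\end{lemma}

\begin{proof}
The function $u^+$ has the same trace as $u$, and $\tilde J(u^+)\leqslant\tilde J(u)-\int_B|\nabla u^-|^2$. So $u^-=0$. For $\phi\in C_c^\infty(B)$, the inequality $\tilde J(u)\leqslant\tilde J(u+\phi)$ and the bound $\partial_zg\leqslant C$ give
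\begin{equation}\label{eq:var}
2\langle\mu,\phi\rangle\leqslant\int_B\left(|\nabla\phi|^2+C\phi^2+q^2\big(I_{\{u+\phi>0\}}-I_{\{u>0\}}\big)\right)dX.
\end{equation}
Take $\phi=-\tau\eta$ with $\eta\geqslant0$. The last term is then non-positive, and letting $\tau\to0^+$ gives $\mu\geqslant0$. Next take $\phi=r\eta$, where $\eta\in C_c^\infty(B_{2r}(X);[0,1])$ equals $1$ on $B_r(X)$ and $|\nabla\eta|\leqslant2/r$. This gives $2r\mu(B_r(X))\leqslant Cr^2$.
\end{proof}

We shall use the interior gradient estimate for the Poisson equation \cite[Theorem 3.9]{GT} in the following form. If $h\in C^2(\overline{B_r(Z)})$ and $\delta(X)=r-|X-Z|$, then, with an absolute constant $C$,
\begin{equation}\label{eq:poisson}
\sup_{B_r(Z)}\delta|\nabla h|\leqslant C\Big(\sup_{B_r(Z)}|h|+\sup_{B_r(Z)}\delta^2|\Delta h|\Big).
\end{equation}
We also need an identity that is special to two variables.

\begin{lemma}\label{lem:log}
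If $u$ is $C^3$ and $\nabla u\ne0$ in an open subset of $\R^2$, then
\[
\Delta\log|\nabla u|=\dv\left(\frac{\Delta u}{|\nabla u|^2}\nabla u\right).
\]
\end{lemma}

\begin{proof}
Let $\partial=\frac12(\partial_x-i\partial_y)$ and $w=u_x-iu_y$, so that $\bar\partial w=\frac12\Delta u$. For a local branch of the logarithm,
\[
\Delta\log w=4\partial\left(\frac{\bar\partial w}{w}\right)=(\partial_x-i\partial_y)\left(\frac{\Delta u}{|\nabla u|^2}(u_x+iu_y)\right).
\]
Take real parts.
\end{proof}

\section{Optimal regularity of local minimizers}\label{sec:lip}

We write $d(X)=\dist(X,\{u=0\})$.

\begin{proposition}[Lipschitz regularity]\label{prop:lip}
A local minimizer $u$ is continuous in $B$. In $\{u>0\}$ it is $C^3$ and satisfies $\Delta u=g(X,u)$. If $u(X_0)=0$, then for every compact $K\subset B$
\[
u+|\nabla u|\leqslant C_K\quad\text{a.e.\ in }K,
\]
where $C_K$ depends only on $X_0$, $F_0$ and $K$.
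\end{proposition}

\begin{proof}
\textbf{Step I}. \emph{Continuity}. Let $m(X,r)=\fint_{B_r(X)}u$, where $B_{2r}(X)\Subset B$. An integration by parts gives
\[
\partial_rm=\frac1{\pi r^3}\int_{B_r(X)}\nabla u(Z)\cdot(Z-X)\,dZ=\frac1{2\pi r^3}\int_{B_r(X)}\big(r^2-|Z-X|^2\big)\,d(\Delta u)(Z).
\]
Since $-C\leqslant\Delta u\leqslant\mu+C(1+u)$, Lemma \ref{lem:measure} yields
\begin{equation}\label{eq:ode}
-Cr\leqslant\partial_rm\leqslant C(1+m).
\end{equation}
By the left inequality, $m(X,r)$ stays bounded as $r\to0$, locally uniformly in $X$. By \eqref{eq:ode}, so does $|\partial_rm|$. Thus the continuous functions $m(\cdot,r)$ converge locally uniformly, and their limit is a continuous representative of $u$.

If $\phi$ is supported in the open set $\{u>0\}$ and is small, the last term of \eqref{eq:var} vanishes for both $\phi$ and $-\phi$. Hence $\mu=0$ there. Since $g$ is locally $C^{1,\beta}$, interior regularity for the Poisson equation gives $u\in C^3(\{u>0\})$.

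\textbf{Step II}. \emph{Growth}. Integrating \eqref{eq:ode} from $0$ to $r$ gives
\[
u(X)-Cr^2\leqslant m(X,r)\leqslant C(u(X)+r).
\]
If $B_{4r}(Y)\Subset B$ and $X\in B_r(Y)$, then $m(X,r)\leqslant4m(Y,2r)$. Therefore
\begin{equation}\label{eq:growth}
\sup_{B_r(Y)}u\leqslant C(u(Y)+r).
\end{equation}
If $u(X_0)=0$, finitely many applications of \eqref{eq:growth} along segments from $X_0$ give $u\leqslant C_K$ on each compact set $K$.

\textbf{Step III}. \emph{Gradient bound}. Let $X\in K$ with $u(X)>0$. Put $r_K=\frac1{10}\dist(K,\partial B)$ and $r=\min\{d(X),r_K\}$. We claim that $u\leqslant C_Kr$ in $B_r(X)$. If $r=r_K$, this is the bound of Step II on a larger compact set. Otherwise it follows from \eqref{eq:growth} in $B_{2r}(Y)$, where $Y$ is a zero of $u$ nearest to $X$. Now \eqref{eq:poisson} in $B_{r/2}(X)$ gives $|\nabla u(X)|\leqslant C_K$. Finally, $\nabla u=0$ a.e.\ in $\{u=0\}$.
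\end{proof}

In the rest of the paper all local minimizers are assumed to vanish at $X_0$.

\section{Classification of blow-up limits}\label{sec:blowup}

Set
\[
E_R(v)=\int_{B_R}\left(|\nabla v|^2+I_{\{v>0\}}\right)dX.
\]
A non-negative Lipschitz function $v$ on $\R^2$ is a \emph{global minimizer} if $E_R(v)\leqslant E_R(w)$ for every $R$ and every Lipschitz $w$ that equals $v$ outside $B_R$. Such a function is harmonic in $\{v>0\}$.

By a \emph{blow-up sequence} we mean a sequence of functions $v_k$, each with a zero in $\overline{B_1}$, of one of the following two kinds.
\begin{itemize}
\item[(a)] $v_k(X)=\dfrac{u_k(Z_k+r_kX)}{q(Z_k)\,r_k}$, where $r_k\to0$, the points $Z_k$ stay in a compact subset of $B$, and the $u_k$ are local minimizers. The vorticity function may depend on $k$, with $F_0$ fixed.
\item[(b)] $v_k(X)=\dfrac{v(Z_k+r_kX)}{r_k}$, where $v$ is a global minimizer and $Z_k\in\R^2$, $r_k>0$ are arbitrary.
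\end{itemize}
In either case there is an $L$ such that, on any fixed ball $B_R$, the functions $v_k$ are $L$-Lipschitz for large $k$. Moreover,
\begin{equation}\label{eq:almost}
E_R(v_k)\leqslant E_R(w_k)+o(1)
\end{equation}
for any uniformly bounded sequence of Lipschitz functions with $w_k=v_k$ on $\partial B_R$. Both facts are clear in case (b). In case (a) the first is Proposition \ref{prop:lip}. For the second, write $q_k=q(Z_k)$ and note that $v_k$ minimizes
\[
w\mapsto\int_{B_R}\left(|\nabla w|^2+\frac2{q_k^2}G(Z_k+r_kX,q_kr_kw)+\frac{q(Z_k+r_kX)^2}{q_k^2}I_{\{w>0\}}\right)dX,
\]
which equals $E_R(w)+O(r_k)$ for bounded $w$.

\begin{lemma}[Compactness]\label{lem:compact}
Along a subsequence, a blow-up sequence converges locally uniformly to a global minimizer $v_0$. If $v_k>0$ in $B_1$ for all $k$, then $v_0>0$ in $B_1$ and $\nabla v_k(0)\to\nabla v_0(0)$.
\end{lemma}

\begin{proof}
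By the Arzel\`a--Ascoli theorem, a subsequence converges to an $L$-Lipschitz function $v_0\geqslant0$. Let $w$ be Lipschitz and equal to $v_0$ outside $B_R$. Take $R'>R$ and $\eta\in C_c^\infty(B_{R'};[0,1])$ with $\eta=1$ on $B_R$, and set $w_k=\eta w+(1-\eta)v_k$. In $B_{R'}\setminus B_R$ we have $|\nabla w_k|\leqslant L+o(1)$. So \eqref{eq:almost} in $B_{R'}$ gives
\[
\limsup_{k\to\infty}E_R(v_k)\leqslant E_R(w)+(L^2+1)|B_{R'}\setminus B_R|.
\]
Letting $R'\to R$, we obtain $\limsup E_R(v_k)\leqslant E_R(w)$. Both terms of $E_R$ are lower semicontinuous under our convergence, so $v_0$ is a global minimizer.

Suppose now that $v_k>0$ in $B_1$. The choice $R=1$, $w=v_0$ gives
\[
\int_{B_1}|\nabla v_0|^2\,dX+|B_1|\leqslant\liminf_{k\to\infty}E_1(v_k)\leqslant E_1(v_0),
\]
so $v_0>0$ a.e.\ in $B_1$. Also, $\Delta v_k$ is $O(r_k)$ in $B_1$ in case (a) and vanishes there in case (b). Hence $v_0$ is harmonic in $B_1$, and it is positive there by the strong maximum principle. The convergence of the gradients follows from \eqref{eq:poisson} applied to $v_k-v_0$ in $B_{1/2}$.
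\end{proof}

\begin{proposition}[Global minimizers]\label{prop:global}
A global minimizer $v\not\equiv0$ has the form $v(X)=(X\cdot\nu-a)^+$ with $|\nu|=1$ and $a\in\R$.
\end{proposition}

\begin{proof}
We use the following observation twice. Let $V$ be a global minimizer, and suppose that $|\nabla V|$ attains a positive maximum $\ell$ over a component $U$ of $\{V>0\}$. Then
\begin{equation}\label{eq:affine}
U=\{p>0\}\ \text{ and }\ V=p\text{ in }U,\quad\text{for an affine function $p$ with }|\nabla p|=\ell.
\end{equation}
Indeed, let $\ell e$ be the gradient at a maximum point. The strong maximum principle gives $\partial_eV\equiv\ell$ in $U$, hence $\nabla V\equiv\ell e$ and $V=p$ in $U$. Since $p>0$ in $U$ and $p=0$ on $\partial U$, the set $U$ is open and closed in the half-plane $\{p>0\}$.

\textbf{Step I}. \emph{$|\nabla v|\leqslant1$ in $\{v>0\}$}. Suppose that $\ell:=\sup_{\{v>0\}}|\nabla v|>1$. By Liouville's theorem $v$ has a zero. Choose $Z_k\in\{v>0\}$ with $|\nabla v(Z_k)|\to\ell$, and let $r_k=\dist(Z_k,\{v=0\})$. Lemma \ref{lem:compact}, in case (b), produces an $\ell$-Lipschitz global minimizer $V$ with $V(0)>0$ and $|\nabla V(0)|=\ell$. By \eqref{eq:affine}, $V=p$ on a half-plane $\{p>0\}$, where $|\nabla p|=\ell$.

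Take $R$ and $0\leqslant\eta\in C_c^\infty(B_R)$ with $\eta=1$ near some point of the line $\{p=0\}$. For $\tau>0$ set $w=(p+\tau\eta)^+$. Outside $B_R$ we have $w=p^+\leqslant V$, so $E_R(V)\leqslant E_R(\max\{V,w\})$. Since
\[
E_R(\max\{V,w\})+E_R(\min\{V,w\})=E_R(V)+E_R(w),
\]
and since $\min\{V,w\}=p$ on $\{p>0\}$, we get
\[
E_R(w)\geqslant E_R(\min\{V,w\})\geqslant E_R(p^+).
\]
On the other hand, $|\nabla w|^2=\tau^2|\nabla\eta|^2+2\nabla p\cdot\nabla w-\ell^2$ in $\{w>0\}$, and $\int_{B_R}\nabla p\cdot\nabla(w-p^+)\,dX=0$. Therefore
\[
E_R(w)-E_R(p^+)\leqslant\tau^2\int_{B_R}|\nabla\eta|^2\,dX-(\ell^2-1)\,\big|\{-\tau\eta<p\leqslant0\}\big|.
\]
For small $\tau$ the last area is at least a positive multiple of $\tau$. The right-hand side is then negative, a contradiction.

\textbf{Step II}. \emph{$|\nabla v|=1$ in $\{v>0\}$}. Let $\zeta\geqslant0$ be Lipschitz with compact support, and set $\xi=\min\{v,\zeta\}$. For $\varepsilon>0$ the function $(\xi-\varepsilon)^+$ has compact support in $\{v>0\}$, where $v$ is harmonic. Letting $\varepsilon\to0$ gives $\int\nabla v\cdot\nabla\xi\,dX=0$. Comparing $v$ with $v-\xi=(v-\zeta)^+$, we find
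\[
\big|\{0<v\leqslant\zeta\}\big|\leqslant\int_{\R^2}|\nabla\xi|^2\,dX\leqslant\int_{\{0<v\leqslant\zeta\}}|\nabla v|^2\,dX+\int_{\R^2}|\nabla\zeta|^2\,dX.
\]
For $M,N>0$, choose $\zeta=M$ in $B_M$ and $\zeta=M\big(1-\frac1N\log\frac{|X|}M\big)^+$ outside $B_M$. Using Step I, we obtain
\[
0\leqslant\int_{B_M\cap\{0<v\leqslant M\}}\big(1-|\nabla v|^2\big)\,dX\leqslant\int_{\R^2}|\nabla\zeta|^2\,dX=\frac{2\pi M^2}N.
\]
Let $N\to\infty$ and then $M\to\infty$.

\textbf{Step III}. \emph{There is only one component}. By Step II and \eqref{eq:affine}, each component of $\{v>0\}$ is a half-plane on which $v$ is affine with slope one. Disjoint half-planes have opposite normals. So if there is more than one component, then after a rigid motion $v=(|y|-a)^+$ with $a\geqslant0$. By Lemma \ref{lem:compact}, $|y|=\lim_{k\to\infty}v(kX)/k$ is a global minimizer. Being positive a.e., it minimizes the Dirichlet integral and is therefore harmonic, which is false.
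\end{proof}

The next statement is the free boundary condition in a pointwise form that makes sense however rough $\Gamma$ may be.

\begin{corollary}[Continuity of the speed]\label{cor:speed}
For every compact $K\subset B$ and $\varepsilon>0$ there is $\delta>0$, depending only on $X_0$, $F_0$, $K$ and $\varepsilon$, such that
\[
\left|\frac{|\nabla u|}q-1\right|\leqslant\varepsilon\quad\text{in }K\cap\{0<d<\delta\}.
\]
\end{corollary}

\begin{proof}
Otherwise the inequality fails for local minimizers $u_k$ at points $Z_k\in K$ with $0<r_k:=\dist(Z_k,\{u_k=0\})\to0$. Lemma \ref{lem:compact}, in case (a), gives a global minimizer with $v_0(0)>0$ and $|\nabla v_0(0)|\ne1$. This contradicts Proposition \ref{prop:global}.
\end{proof}

\section{Regularity of the non-degenerate points}\label{sec:reg}

Fix $X_1\in B$ and consider local minimizers with $X_1\in\Gamma$. In this section a constant is called \emph{universal} if it depends only on $X_0$, $X_1$ and $F_0$. The constants $C$ and $c$ are universal.

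\begin{proposition}[Hessian bound]\label{prop:hess}
There are universal constants $r_1,A>0$ such that $|D^2u|\leqslant A$ in $\{u>0\}\cap B_{r_1}(X_1)$.
\end{proposition}

\begin{proof}
\textbf{Step I}. \emph{The equation for the logarithm of the speed}. By Proposition \ref{prop:lip} and Corollary \ref{cor:speed}, there is a universal $r_0\leqslant1$ with $B_{r_0}(X_1)\Subset B$ such that, in $D=\{u>0\}\cap B_{r_0}(X_1)$, we have $u\leqslant1$ and the function
\[
h=\log\frac{|\nabla u|}q
\]
satisfies $|h|\leqslant1$. In particular $c\leqslant|\nabla u|\leqslant C$ in $D$, and $h\in C^2(D)$. By the same corollary, $h$ extends continuously by $0$ to $\Gamma\cap B_{r_0}(X_1)$.

Put $\tilde g(X)=g(X,u(X))=\Delta u(X)$. By \eqref{eq:g}, $|\tilde g|+|\nabla\tilde g|\leqslant C$ in $D$. Define
\[
\mathfrak L=\Delta+\mathbf b\cdot\nabla,\qquad\mathbf b=\frac{2\tilde g\,\nabla u}{|\nabla u|^2}.
\]
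Expanding the divergence in Lemma \ref{lem:log} gives
\[
\mathfrak L\log|\nabla u|=\frac{\nabla\tilde g\cdot\nabla u+\tilde g^2}{|\nabla u|^2}.
\]
Since $\log q$ is smooth, there is a universal $C_0$ such that
\begin{equation}\label{eq:Lh}
|\mathbf b|\leqslant C_0,\qquad|\mathfrak Lh|\leqslant C_0\quad\text{in }D.
\end{equation}

\textbf{Step II}. \emph{The barrier}. Let $Y\in\Gamma\cap B_{r_0/2}(X_1)$ and $r\leqslant r_0/4$. In $D\cap B_r(Y)$ consider
\[
\Phi(X)=u(X)-u(X)^{3/2}+|X-Y|^2.
\]
There we have $\mathfrak Lu=3\tilde g$, $u\leqslant Cr$ and $|\nabla u|\geqslant c$. Hence
\[
\mathfrak L\Phi=3\tilde g\left(1-\tfrac32u^{1/2}\right)-\tfrac34u^{-1/2}|\nabla u|^2+4+2\mathbf b\cdot(X-Y)\leqslant C-cr^{-1/2}.
\]
Fix a universal $r$ so small that $\mathfrak L\Phi<-C_0$. By \eqref{eq:Lh}, $\mathfrak L(r^{-2}\Phi\pm h)<0$, so the functions $r^{-2}\Phi\pm h$ have no interior minimum in $D\cap B_r(Y)$. They are continuous up to the boundary of this set and non-negative on it. Indeed, $h=0$ and $\Phi\geqslant0$ on $\Gamma$, while $|h|\leqslant1$ and $\Phi\geqslant r^2$ on $\partial B_r(Y)$. Therefore
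\begin{equation}\label{eq:hlin}
|h(X)|\leqslant r^{-2}\Phi(X)\leqslant C|X-Y|\quad\text{in }D\cap B_r(Y).
\end{equation}

\textbf{Step III}. \emph{Second derivatives}. Let $r_1\leqslant r/2$ and $Z\in D\cap B_{r_1}(X_1)$, and write $d=d(Z)<r_1$. A zero $Y$ of $u$ nearest to $Z$ lies in $\Gamma\cap B_{r_0/2}(X_1)$, and $\overline{B_{d/2}(Z)}\subset D\cap B_r(Y)$. In $B_{d/2}(Z)$ we have $|h|\leqslant Cd$ by \eqref{eq:hlin}, and $|\Delta h|\leqslant C(1+|\nabla h|)$ by \eqref{eq:Lh}. Let $N<\infty$ be the left-hand side of \eqref{eq:poisson} for this ball. Then
\[
N\leqslant C(d+d^2+dN).
\]
If $r_1$ is universally small, the last term can be absorbed. Thus $N\leqslant Cd$, and so $|\nabla h(Z)|\leqslant C$.

Let $e=\nabla u(Z)/|\nabla u(Z)|$. At $Z$ the vector
\[
(D^2u)\,e=|\nabla u|\,\nabla(h+\log q)
\]
is universally bounded. In the basis $e,e^\perp$ this controls every entry of the symmetric matrix $D^2u(Z)$ except one, and that entry equals $\tilde g-u_{ee}$.
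\end{proof}

So far $\{u>0\}$ could still have several components near $X_1$. The next lemma controls the direction of $\nabla u$ in all of them at once.

\begin{lemma}[Direction of the gradient]\label{lem:dir}
There is a universal $\rho\in(0,r_1/2)$ such that, for some unit vector $\nu$,
\[
\left|\frac{\nabla u}{q(X_1)}-\nu\right|\leqslant\frac14\quad\text{in }\{u>0\}\cap B_{2\rho}(X_1).
\]
\end{lemma}

\begin{proof}
\textbf{Step I}. \emph{The function $u+A|X|^2$ is convex in $B_{r_1}(X_1)$}. If not, there are a segment and an affine function $p$ such that $u+A|X|^2-p$ attains its maximum over the segment at an interior point $P$. If $u(P)>0$, the second derivative along the segment at $P$ is at least $A$ by Proposition \ref{prop:hess}, which is impossible. If $u(P)=0$, then, because $u\geqslant0$, the strictly convex function $A|X|^2-p$ also has a maximum at $P$, which is impossible too.

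Consequently, for $X,Z\in B_{r_1}(X_1)$ with $u(Z)>0$,
\begin{equation}\label{eq:semi}
u(X)\geqslant u(Z)+\nabla u(Z)\cdot(X-Z)-A|X-Z|^2.
\end{equation}

\textbf{Step II}. Suppose that the lemma fails for local minimizers $u_k$ and radii $\rho_k\to0$. Form the blow-up sequence (a) with centers $X_1$ and radii $2\rho_k$. By Lemma \ref{lem:compact} we may assume that $v_k\to v_0$. Since $v_0(0)=0$, Proposition \ref{prop:global} gives a unit vector $\nu$ with $v_0(X)\leqslant(X\cdot\nu)^+$.

By assumption there are $P_k\in B_1$ with $v_k(P_k)>0$ and $|\nabla v_k(P_k)-\nu|>\frac14$. Along a subsequence, $P_k\to P$ and $\nabla v_k(P_k)\to e\ne\nu$. Corollary \ref{cor:speed} gives $|e|=1$. Rescaling \eqref{eq:semi} and letting $k\to\infty$, we obtain
\[
(X\cdot\nu)^+\geqslant v_0(X)\geqslant e\cdot(X-P)\quad\text{for all }X\in\R^2.
\]
Taking $X=\tau e$ with $\tau\to\infty$ gives $e\cdot\nu\geqslant1$. Hence $e=\nu$, a contradiction.
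\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lip}, $\psi=\sqrt x\,u$ is non-negative and locally Lipschitz. Let $X_1\in\Gamma$.

\textbf{Step I}. \emph{The free boundary is a $C^{1,1}$ graph}. Take $\rho$ and $\nu$ from Lemma \ref{lem:dir}, and coordinates $(s,t)$ centered at $X_1$ with the $t$-axis along $\nu$. Let $S=(-\rho,\rho)^2$, so that $\overline S\subset B_{2\rho}(X_1)$. In $\{u>0\}\cap\overline S$,
\begin{equation}\label{eq:cone}
u_t\geqslant\tfrac34q(X_1),\qquad|u_s|\leqslant\tfrac14q(X_1).
\end{equation}
Thus, starting from a point of $\overline S$ where $u>0$, the function $u$ increases strictly along every direction of the cone $\{|s|\leqslant2t\}$ for as long as we stay in $\overline S$. The origin is both a limit of such points and a zero of $u$. It follows that
\[
u>0\ \text{ in }\overline S\cap\{t>|s|/2\},\qquad u=0\ \text{ in }\overline S\cap\{t\leqslant-|s|/2\}.
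\]
In particular $u$ vanishes on the bottom side of $S$ and has a positive minimum $\varepsilon_0$ on the top side. By monotonicity in $t$, for $0\leqslant\varepsilon<\varepsilon_0$ there is a function $\varphi_\varepsilon\colon(-\rho,\rho)\to(-\rho,\rho)$ with
\[
\{u>\varepsilon\}\cap S=\{t>\varphi_\varepsilon(s)\}\cap S,
\]
and $\varphi_\varepsilon\to\varphi_0$ pointwise as $\varepsilon\to0$. For $\varepsilon>0$, the implicit function theorem, \eqref{eq:cone} and Proposition \ref{prop:hess} give
\[
|\varphi_\varepsilon'|=\left|\frac{u_s}{u_t}\right|\leqslant\frac13,\qquad|\varphi_\varepsilon''|=\frac{\big|u_{ss}+2u_{st}\varphi_\varepsilon'+u_{tt}(\varphi_\varepsilon')^2\big|}{u_t}\leqslant C.
\]
By the Arzel\`a--Ascoli theorem, $\varphi=\varphi_0$ is $C^{1,1}$ with the same bounds. This proves (2).

\textbf{Step II}. \emph{The Weiss energy}. The Hessian of $u$ is bounded in the Lipschitz domain $\{u>0\}\cap S$, so $\nabla u$ and $\nabla\psi$ extend continuously to its closure. By Corollary \ref{cor:speed}, $|\nabla\psi|=\sqrt x\,q=x\sqrt{-y}$ on $\Gamma\cap S$. As $\psi$ vanishes along $\Gamma$, we get $\nabla\psi(X_1)=\lambda n$, where $\lambda=x_1\sqrt{-y_1}$ and $n$ is the unit normal pointing into $\{\psi>0\}$. Hence, as $r\to0$,
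\begin{equation}\label{eq:blow}
\psi_r(X):=\frac{\psi(X_1+rX)}r\to\lambda(X\cdot n)^+\quad\text{locally uniformly}.
\end{equation}
Off the line $\{X\cdot n=0\}$ we also have $\nabla\psi_r\to\lambda nI_{\{X\cdot n>0\}}$ and $I_{\{\psi_r>0\}}\to I_{\{X\cdot n>0\}}$, pointwise and boundedly. The term containing $\psi f(\psi)$ contributes $O(r)$ to $\mathcal D_{X_1,\psi}(r)$. By dominated convergence,
\[
\lim_{r\to0^+}\mathcal D_{X_1,\psi}(r)=\frac\pi2\left(\frac{\lambda^2}{x_1}-x_1y_1\right)-\frac{\lambda^2}{x_1}\int_{-\pi/2}^{\pi/2}\cos^2\theta\,d\theta=-x_1y_1\frac\pi2.
\]
This proves (1).

\textbf{Step III}. \emph{The viscosity property}. In $\{\psi>0\}$ the function $\psi$ is $C^2$ and
\[
\dv\left(\frac1x\nabla\psi\right)=\frac1{\sqrt x}\left(\Delta u-\frac{3u}{4x^2}\right)=-xf(\psi).
\]
Condition (1) of Definition \ref{def:visc} follows from the second derivative test. For condition (2), let $X_1\in\Gamma$ and $\phi(X_1)=0$, and put $\xi=\nabla\phi(X_1)$. If $\phi\leqslant\psi$ near $X_1$, then \eqref{eq:blow} gives $\xi\cdot X\leqslant\lambda(X\cdot n)^+$ for all $X$, and the choice $X=\xi$ yields $|\xi|\leqslant\lambda$. If $\phi^+\geqslant\psi$ near $X_1$, then $(\xi\cdot X)^+\geqslant\lambda(X\cdot n)^+$, and the choice $X=n$ yields $|\xi|\geqslant\lambda$.
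\end{proof}

\end{document}
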